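\documentclass[conference]{IEEEtran}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A Short Proof of the Joint Range Theorem\\ for $f$-divergences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Divergences and their comparison}

The $f$-divergences of Csisz\'{a}r \cite{Csiszar1963}, Morimoto
\cite{Morimoto1963}, and Ali and Silvey \cite{Ali1966} include most of the
common ways to quantify how far apart two distributions are. All inequalities
between two such divergences can be read off from their joint range.
Harremo\"{e}s and Vajda \cite{HV2010,HV2011} proved that every point of this
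range is a convex combination of two points that come from distributions on a
two-element set. This note gives a short and self-contained proof of their
theorem.

Throughout, $f$ and $g$ are convex real functions on $(0,\infty)$ that vanish
at $1$. The limits
\[
f(0)=\lim_{u\rightarrow0}f(u),\qquad
f^{\ast}(0)=\lim_{u\rightarrow\infty}\frac{f(u)}{u}
\]
exist in $(-\infty,\infty]$. If the probability measures $P,Q$ have densities
$p,q$ with respect to a measure $\mu$, then
\begin{equation}
D_{f}(P,Q)=\int_{\{q>0\}}f\left(\frac{p}{q}\right)dQ
+f^{\ast}(0)\,P(q=0), \label{def}
\end{equation}
where $\infty\cdot0=0$. The value is the same for every choice of $\mu$.

\begin{example}
\label{exTV}For $f(u)=|u-1|$ and $g(u)=(u-1)^{2}/(u+1)$ one gets
\[
D_{f}=\int|p-q|\,d\mu,\qquad D_{g}=\int\frac{(p-q)^{2}}{p+q}\,d\mu,
\]
the total variation and a multiple of the Le Cam divergence.
\end{example}

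The proof in \cite{HV2010,HV2011} uses the Choquet--Bishop--de Leeuw theorem,
a classification of extreme points, Carath\'{e}odory's theorem, and a
curve-crossing argument. The textbook account \cite[Ch.~7]{PW2025} also works
with extreme points, together with Fenchel's form of Carath\'{e}odory's
theorem for connected sets \cite{Fenchel1929}. The shortest earlier argument
that we know is in Guntuboyina, Saha, and Schiebinger
\cite[Thm.~4.1]{GSS2014}, who credit it to a referee. It places an integral in
the convex hull of a curve and then quotes Fenchel's theorem. Its conclusion
is that $k+2$ points suffice for $k$ divergences. For $k=2$ this is the
four-point part of the theorem, and the decomposition into two binary pairs
needs a further step.

The proof below uses no extreme points, no separation theorem, no form of
Carath\'{e}odory's theorem, and no approximation by finite alphabets. One
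double integral shows that a divergence pair is an average of binary pairs,
and the intermediate value theorem selects two of them. The ingredients have
a history. Taking $(P+Q)/2$ as reference measure goes back at least to
Blackwell \cite{Blackwell1951}, and our coordinate appears, for instance, in
\cite[App.~A.2]{Kontorovich2026}. Birnbaum \cite{Birnbaum1961} showed that an
experiment with two hypotheses is a mixture of experiments with two outcomes.
The mixing measure that we use is the classical one from the Skorokhod
embedding \cite[Ch.~14]{Kallenberg2002}. Lemma~\ref{plane} is a planar case of
the mean value theorems in \cite{JM2008,Merkle2015}. We prove it directly by
following directions in the plane, in the spirit of the curve-crossing step of
\cite{HV2010} but without first reducing to three points.

The whole proof is in Section~\ref{secRange}. Section~\ref{secThree} is a
supplement showing that three points always suffice, which settles the case
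left open in \cite[Remark~9]{HV2010}. Section~\ref{secExample} shows that two
points do not.

\section{\label{secRange}The joint range of two divergences}

We keep the terminology of \cite{HV2010}.

\begin{definition}
An $(f,g)$\emph{-divergence pair} is a point of $\mathbb{R}^{2}$ of the form
$(D_{f}(P,Q),D_{g}(P,Q))$, where $P,Q$ are probability measures on some
measurable space. It is \emph{achievable in} $\mathbb{R}^{d}$ if that space
can be taken to have $d$ elements.
\end{definition}

We begin with a change of variable. Put
\[
F(s)=(1-s)f\left(\frac{1+s}{1-s}\right)\quad\text{for }-1\leq s<1,
\]
put $F(1)=2f^{\ast}(0)$, and define $G$ from $g$ in the same way. By the
definitions of $f(0)$ and $f^{\ast}(0)$, the functions
$F,G:[-1,1]\rightarrow(-\infty,\infty]$ are continuous, and hence bounded
below. The set $I$ where both are finite contains $(-1,1)$, so it is an
interval, and
\[
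\Phi=(F,G):I\rightarrow\mathbb{R}^{2}
\]
is continuous. Call a probability measure on $I$ \emph{admissible} if it has
mean zero and $\Phi$ is integrable with respect to it.

\begin{lemma}
\label{coord}The $(f,g)$-divergence pairs are exactly the points
$\int\Phi\,d\nu$ with $\nu$ admissible. If $\nu$ is carried by $d$ points,
then $\int\Phi\,d\nu$ is achievable in $\mathbb{R}^{d}$.
\end{lemma}

\begin{IEEEproof}
Given $P,Q$, take $\mu=(P+Q)/2$. Then $p=1+S$ and $q=1-S$, where $|S|\leq1$
and $\int S\,d\mu=0$. If $\nu$ is the distribution of $S$ under $\mu$, then
(\ref{def}) reads
\begin{equation}
D_{f}(P,Q)=\int F\,d\nu,\qquad D_{g}(P,Q)=\int G\,d\nu. \label{linear}
\end{equation}
When both values are finite, $\nu$ is carried by $I$ and is admissible.
Conversely, if $\nu$ is admissible, then $dP=(1+s)\,d\nu$ and
$dQ=(1-s)\,d\nu$ are probability measures that satisfy (\ref{linear}), and
they are carried by any set that carries $\nu$.
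\end{IEEEproof}

\medskip
Mixtures of admissible measures are admissible, so the set of
$(f,g)$-divergence pairs is convex. The next lemma is the only geometry that
we need.

\begin{lemma}
\label{plane}Let $\rho$ be a non-zero positive Borel measure on a connected
space $T$, let $B:T\rightarrow\mathbb{R}^{2}$ be continuous, and let
$z\in\mathbb{R}^{2}$ satisfy $\int(B-z)\,d\rho=0$. Then $z$ is a convex
combination of two values of $B$.
\end{lemma}

\begin{IEEEproof}
Suppose not, and regard $Z=B-z$ as complex-valued. Then $Z$ has no zeros, and
no two of its values point in opposite directions. Rotate so that one value is
a positive real number. Now $Z$ omits $(-\infty,0]$, so $Z=|Z|e^{i\theta}$
with $\theta$ real and continuous. The set $\theta(T)$ is an interval in which
no two numbers differ by $\pi$, so it lies in a half-open interval of length
$\pi$. After another rotation, and a reflection if necessary, we have
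$0\leq\theta<\pi$. Then $\int\operatorname{Im}Z\,d\rho=0$ forces $\theta=0$
almost everywhere. Hence $\int Z\,d\rho=\int|Z|\,d\rho>0$, a contradiction.
\end{IEEEproof}

\begin{theorem}[{Harremo\"{e}s and Vajda \cite[Thm.~8]{HV2010}}]
\label{main}For every $(f,g)$-divergence pair $z$ there are pairs
$z_{1},z_{2}$ achievable in $\mathbb{R}^{2}$ and a weight $\lambda\in[0,1]$
with $z=\lambda z_{1}+(1-\lambda)z_{2}$. Moreover, $z$ is achievable in
$\mathbb{R}^{4}$.
\end{theorem}

\begin{IEEEproof}
Write $z=\int\Phi\,d\nu$ with $\nu$ admissible. Split $I$ into the intervals
$I_{-}=I\cap[-1,0]$ and $I_{+}=I\cap(0,1]$. Since $\nu$ has mean zero, we can
put
\[
m=\int_{I_{+}}t\,d\nu(t)=\int_{I_{-}}(-s)\,d\nu(s).
\]
If $m=0$, then $\nu=\delta_{0}$ and $z$ itself is achievable in
$\mathbb{R}^{2}$. Assume that $m>0$, so that $I_{-}$ and $I_{+}$ both have
positive measure.

For $(s,t)$ in the rectangle $T=I_{-}\times I_{+}$, the measure
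$\nu_{s,t}=(t\delta_{s}-s\delta_{t})/(t-s)$ is admissible. Therefore
\[
B(s,t)=\int\Phi\,d\nu_{s,t}=\frac{t\Phi(s)-s\Phi(t)}{t-s}
\]
is achievable in $\mathbb{R}^{2}$. The map $B$ is continuous on $T$. For the
non-zero positive measure $d\rho=(t-s)\,d\nu(s)\,d\nu(t)$ on $T$ we get
\begin{align*}
&\int_{T}(B-z)\,d\rho\\
&\quad=\iint_{T}\bigl[t\,(\Phi(s)-z)-s\,(\Phi(t)-z)\bigr]\,d\nu(s)\,d\nu(t)\\
&\quad=m\int_{I_{-}}(\Phi-z)\,d\nu+m\int_{I_{+}}(\Phi-z)\,d\nu=0.
\end{align*}
By Lemma~\ref{plane},
\[
z=\lambda B(s_{1},t_{1})+(1-\lambda)B(s_{2},t_{2})
\]
for two points of $T$ and some $\lambda\in[0,1]$. Finally, this is the
integral of $\Phi$ with respect to the admissible measure
$\lambda\nu_{s_{1},t_{1}}+(1-\lambda)\nu_{s_{2},t_{2}}$, which is carried by
at most four points.
\end{IEEEproof}

\begin{remark}
No case has been set aside. The sample space is arbitrary, $f(0)$ and
$f^{\ast}(0)$ may be infinite, and singular parts of $P$ and $Q$ are simply
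atoms of $\nu$ at $\pm1$. Together with convexity, the theorem says that the
joint range equals the convex hull of the pairs achievable in
$\mathbb{R}^{2}$, without taking a closure.
\end{remark}

\section{\label{secThree}Reduction to three points}

In \cite[Remark~9]{HV2010} it was left open whether the pairs achievable in
$\mathbb{R}^{3}$ can fail to form a convex set. They cannot. We remove one of
the four points by the sliding argument familiar from proofs of Fenchel's
theorem; compare \cite[Thm.~3]{JM2008}.

\begin{proposition}
\label{three}Every $(f,g)$-divergence pair is achievable in $\mathbb{R}^{3}$.
\end{proposition}

\begin{IEEEproof}
Let $z$ be such a pair. In $\mathbb{R}^{3}$ consider the point $y=(0,z)$ and
the curve $\gamma(s)=(s,\Phi(s))$, $s\in I$. By Lemma~\ref{coord} it is enough
to write $y$ as a convex combination of three points of the curve. The proof
of Theorem~\ref{main} does so with four points
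$\gamma(r_{1}),\dots,\gamma(r_{4})$, not necessarily distinct.

For $r\in I$ let $K(r)$ be the convex hull of
$\gamma(r),\gamma(r_{2}),\gamma(r_{3}),\gamma(r_{4})$. The set $C$ of $r$ with
$y\in K(r)$ contains $r_{1}$, and it is closed in $I$ because the weights
range over a compact set. Let $U\subseteq C$ consist of those $r$ for which
$K(r)$ is a non-degenerate tetrahedron with $y$ in its interior. This set
omits $r_{2}$, and it is open in $I$ because barycentric coordinates depend
continuously on the vertices. As $I$ is connected, $U\neq C$.

Take $r\in C\setminus U$. Either $y$ lies on a face of the tetrahedron, and we
are done, or the four points are affinely dependent. In the second case, add
an increasing multiple of the dependence relation to the weights of $y$, and
stop as soon as one weight is zero.
\end{IEEEproof}

\begin{remark}
Lemma~\ref{coord} holds, with the same proof, for any number $k$ of
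divergences. By \cite[Thm.~2]{JM2008}, the mean of a continuous integrable map
from an interval to $\mathbb{R}^{n}$, under a probability measure, is a convex
combination of $n$ of its values. With $n=k+1$ this gives a second route to
Proposition~\ref{three}, and it lowers the bound $k+2$ of
\cite[Thm.~4.1]{GSS2014} to $k+1$. The point is saved because the singular
part lies on the curve. For maximizing one divergence under upper bounds on
the other $k-1$, the number $k+1$ was already obtained in
\cite[Thm.~2.1]{GSS2014}.
\end{remark}

\section{\label{secExample}Bounds for the Le Cam divergence}

For the functions in Example~\ref{exTV} we have $I=[-1,1]$ and
\[
\Phi(s)=\left(2|s|,\,2s^{2}\right).
\]
The Cauchy--Schwarz inequality and $s^{2}\leq|s|$ show that every divergence
pair $(x,y)$ satisfies
\[
x^{2}/2\leq y\leq x.
\]
The origin and the points $B(-t,t)=(2t,2t^{2})$, $0<t\leq1$, trace the lower
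boundary of this region. By convexity the region is the whole joint range.

Now let $y=x$ with $0<x<2$. Then $s^{2}=|s|$ holds $\nu$-almost everywhere,
and since $\nu$ has mean zero it must give the masses $x/4$, $1-x/2$, $x/4$ to
the points $-1$, $0$, $1$. On a two-element set the function $S$ takes at most
two values, so $(x,x)$ is not achievable in $\mathbb{R}^{2}$. Thus
Theorem~\ref{main} needs both $z_{1}$ and $z_{2}$, and
Proposition~\ref{three} needs all three points.

\end{document}
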